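\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{xspace}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\ensuremath{\varepsilon}\xspace}
\newcommand{\PPAD}{\textup{\textsf{PPAD}}\xspace}
\newcommand{\GC}{\textup{\textsc{GCircuit}}\xspace}
\newcommand{\PC}{\textup{\textsc{Pure-Circuit}}\xspace}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\TV}{\operatorname{TV}}

\title{Well-Supported Equilibria in Polymatrix Games\\ Beyond Two Actions}
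\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an \eps-well-supported Nash equilibrium (\eps-WSNE), every action
that is played is within \eps of a best response. For polymatrix games
with two actions per player, the problem of finding one changes from
\PPAD-complete to polynomial-time solvable at $\eps=1/3$. With more
actions, the only known upper bound has been the trivial value $1$, and
Deligkas, Fearnley, Hollender and Melissourgos posed its improvement as
an open problem.

We give the first bounds below $1$. If each player affects the payoffs
of at most $\Delta$ others, then a $(1-\frac1{6\Delta+2})$-WSNE can be
found in polynomial time, however many actions the players have. For $m$
actions and an arbitrary interaction graph, we achieve
$\eps=\frac{2m-1}{2m+1}$. With no restriction on the game, we achieve
$\eps=1-\delta^2/512$ for all but a $\delta$-fraction of the players.
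Finally, for concave games in which every interaction has strategic
complements or strategic substitutes, we show that the threshold is
exactly $1/3$, with no bound on the number of actions. The exact
threshold for unrestricted games remains open.

All four algorithms adapt the propagation of information states that
Kanellopoulos and Melissourgos recently introduced for generalized
circuits.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subparagraph{Polymatrix games and well-supported equilibria.}
In a polymatrix game, each player picks one action and uses it in a
separate two-player game against each of her neighbors. Her payoff is the
sum of what she earns in these games, and we normalize this sum to lie in
$[0,1]$. The model has a short description even when there are many
players, and it is central to the \PPAD-hardness proofs for Nash
equilibria~\cite{DGP09,CDT09,Rubinstein18}.

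Two notions of approximation are in common use. In an \eps-Nash
equilibrium (\eps-NE), no player gains more than \eps \emph{on average}
by deviating. In an \eps-well-supported Nash equilibrium (\eps-WSNE),
this holds for \emph{each action} in her support. The second notion is
more demanding, because a bad action is forbidden however small its
probability. Every profile is a $1$-WSNE.

For \eps-NE, Deligkas, Fearnley, Savani and Spirakis~\cite{DFSS17} reach
every constant $\eps>1/2$ in polynomial time, in all polymatrix games.
For \eps-WSNE, algorithms have been confined to two players or to two
actions. In the latter case the picture is complete: Deligkas, Fearnley,
Hollender and Melissourgos~\cite{PureCircuit} compute a $1/3$-WSNE, and
they use their \PC problem to prove \PPAD-hardness for every
$\eps<1/3$, already at degree three.

\subparagraph{More than two actions.}
The hardness result carries over to larger action sets, but the algorithm
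does not. The gap between $1/3$ and $1$ is listed among the open
questions of~\cite{PureCircuit}, whose authors expect that moving either
end ``would require significantly new ideas''. To our knowledge, no bound
below $1$ was known for three actions, nor for many actions on graphs of
degree three.

\medskip
\noindent\emph{Can a nontrivial well-supported equilibrium of a
polymatrix game with more than two actions be computed in polynomial
time?}
\medskip

The difficulty is that a player with many actions may have no safe
choice. Each of her actions can be ruined by some later decision of her
neighbors, and she may not hedge by spreading probability over actions
that turn out to be bad.

\subsection{Our contribution}

The \emph{fan-out} of a game is the largest number of other players whose
payoffs a single player can affect. It is at most the maximum degree of
the interaction graph. Our main result answers the question for every
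constant fan-out.

\begin{theorem}\label{thm:main}
Given a polymatrix game of fan-out at most $\Delta$, where $\Delta\ge1$,
a $\bigl(1-\frac{1}{6\Delta+2}\bigr)$-WSNE can be computed in polynomial
time.
\end{theorem}

The guarantee does not depend on the number of actions or on the number
of players, and the exponent of the running time does not depend on
$\Delta$. At degree three we obtain a $19/20$-WSNE. Our second result
restricts the action sets and leaves the graph free.

\begin{theorem}\label{thm:actions}
Given a polymatrix game with at most $m$ actions per player, a
$\frac{2m-1}{2m+1}$-WSNE can be computed in polynomial time.
\end{theorem}

Both restrictions can be dropped if a small fraction of the players may
violate their conditions.

\begin{theorem}\label{thm:weak}
Given a polymatrix game and a rational $\delta\in(0,1)$, one can compute
in polynomial time a profile in which at least a $(1-\delta)$-fraction of
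the players satisfy their $(1-\delta^2/512)$-WSNE conditions.
\end{theorem}

Our last result is an exact threshold. A game is \emph{ordered concave}
if the actions are linearly ordered, each player's payoff is concave in
her own action, and each interaction has increasing or decreasing
differences (Definition~\ref{def:ordered}). The two kinds of interaction
may be mixed freely. This class contains all two-action games, as well as
linear-quadratic network games on finite grids.

\begin{theorem}\label{thm:ordered}
In ordered concave polymatrix games, finding an \eps-WSNE is
\PPAD-complete for every constant $0<\eps<1/3$, and it is polynomial-time
solvable for every $\eps\ge1/3$.
\end{theorem}

In Theorem~\ref{thm:ordered} the algorithm is new, and the hardness is
that of~\cite{PureCircuit}. Table~\ref{tab:summary} collects the bounds.
We do not determine the threshold for unrestricted polymatrix games. In
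particular, we do not improve the lower bound of $1/3$, and we do not
obtain one constant below $1$ that holds for all players of all games.

\begin{table}[ht]
\centering
\small
\caption{Values of \eps attainable in polynomial time for the \eps-WSNE
conditions.}
\label{tab:summary}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}llll@{}}
\toprule
Games & Players covered & Previous & This paper\\
\midrule
Fan-out $\Delta$, any number of actions & all & $1$ & $1-1/(6\Delta+2)$\\
$m\ge3$ actions, any graph & all & $1$ & $(2m-1)/(2m+1)$\\
Unrestricted & $(1-\delta)$-fraction & $1$ & $1-\delta^2/512$\\
Ordered concave, any number of actions & all & $1$ & $1/3$ (tight)\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our techniques}

Our starting point is the algorithm of Kanellopoulos and
Melissourgos~\cite{KM26} for $\frac16$-\GC. It keeps, for each variable,
an \emph{information state} that can only be refined, and it derives the
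numerical value from the state by a map that need not be monotone. A gate
may commit early, and a ``no-flip'' lemma shows that later refinements
cannot invalidate the commitment. We borrow this scheme. What has to be
found for games with many actions is a suitable set of states.

\subparagraph{Bounded fan-out.}
A player satisfies her conditions for some $\eps<1$ if all her actions
are noticeably imperfect, or if none of the actions she plays is close to
worthless. By the minimax theorem, either her undecided neighbors have
strategies that make all her actions imperfect, or she has a mixed
strategy that is almost perfect whatever they do. In the first case each
of these neighbors reserves a $1/\Delta$ share of her probability for
this purpose. In the second case the player commits.

She cannot commit to the mixed strategy itself, since some of its actions
may turn out badly and must then be removed. She therefore commits to a
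\emph{set} of strategies, which contains every conditioning of that
strategy on at least three quarters of its mass. The choice within the
set is made at the very end.

The danger is that these removals feed on each other. If one player's
removals raise the average loss of the next, then Markov's inequality
makes the removed mass grow along a chain of commitments. We avoid this
by evaluating \emph{each action separately} against its own most
favorable element of each set. The uncertainty then costs every action at
most $1/3$, and this cost never passes through Markov's inequality.

\subparagraph{Violated players.}
When the fan-out is large, we ask the undecided players to serve almost
all of their neighbors with a single profile. If this is impossible,
linear programming duality yields a batch of players who can commit
together, and only a small fraction of the batch can be let down later.

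\subparagraph{Few actions and ordered actions.}
Here the states are sets and intervals of actions, respectively. A set is
decoded as its uniform distribution, and an interval as an equal mixture
of its two endpoints.

\subsection{Further related work}

Zero-sum games have long been used to approximate equilibria of bimatrix
games, for example by Kontogiannis and Spirakis~\cite{KS10}, Bosse, Byrka
and Markakis~\cite{BBM10}, Czumaj et al.~\cite{CDFFJS19}, and Deligkas,
Fasoulakis and Markakis~\cite{DFM23}. The last of these computes a
$(1/2+\gamma)$-WSNE for every constant $\gamma>0$. The split into a
low-payoff and a high-payoff case comes from this line of work. Removing
bad actions and renormalizing is also the standard way to turn an
approximate equilibrium into a well-supported one~\cite{DGP09,CDT09}.
That conversion needs a small initial error, so it does not apply to the
output of~\cite{DFSS17}.

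The two-action algorithm of~\cite{PureCircuit} starts from the uniform
profile and fixes players one at a time. Our algorithms for few actions
and for ordered actions build on it. Shrinking an interval of actions
from both ends goes back to Topkis~\cite{Topkis79} and to Milgrom and
Roberts~\cite{MR90}, in the setting of supermodular games. The
applications in~\cite{KM26} include a $0.191$-NE for two-action
polymatrix games, and exact best responses for a $(3/4-o(1))$-fraction of
the players when the in-degree is two and the number of actions is
constant. They do not address the question studied here.

Allowing a fraction of the players to fail was proposed by Babichenko,
Papadimitriou and Rubinstein~\cite{BPR16}. Their PCP conjecture for \PPAD
implies that this relaxation is hard for small constants \eps and
$\delta$, and a proof of the conjecture has been
announced~\cite{OpenAI26}. For payoffs that are not pairwise additive,
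Deng, Li, Wang and Zhang~\cite{DLWZ26} show, under the exponential time
hypothesis for \PPAD, that no fixed $\eps<1$ is attainable in polynomial
time for every constant number of players, even if most players may fail.
Theorem~\ref{thm:weak} shows that polymatrix games behave differently.

\subparagraph{Organization.}
Section~\ref{sec:prelim} fixes the notation. Theorem~\ref{thm:main} is
proved in Section~\ref{sec:fanout}, and Section~\ref{sec:weak} reuses
that argument for Theorem~\ref{thm:weak}. Sections~\ref{sec:actions}
and~\ref{sec:ordered} prove Theorems~\ref{thm:actions}
and~\ref{thm:ordered}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polymatrix games}

We write $\Prob(A)$ for the set of probability distributions on a finite
set $A$.

\begin{definition}[Polymatrix game]\label{def:game}
A polymatrix game has players $1,\dots,n$, finite action sets $A_i$, and
a rational matrix $P^{ij}\in\mathbb Q^{A_i\times A_j}$ for each ordered
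pair $i\ne j$. A \emph{profile} $x$ consists of a strategy
$x_j\in\Prob(A_j)$ for each player. The payoff of action $a\in A_i$ is
\[
  u_i(a,x)=\sum_{j\ne i}\sum_{b\in A_j}P^{ij}(a,b)\,x_j(b).
\]
All games are \emph{normalized}: $u_i(a,x)\in[0,1]$ for all $i$, $a$ and
$x$.
\end{definition}

As in~\cite{PureCircuit,KM26}, only the total payoff is normalized, so
different actions of a player may depend on different neighbors. We write
$j\to i$ if some row of $P^{ij}$ is not constant. The \emph{fan-out} of
the game is $\max_j|\{i:j\to i\}|$. Throughout, $m$ is an upper bound on
the sizes of the action sets.

\begin{definition}[Well-supported equilibrium]\label{def:wsne}
The \emph{regret} of $a\in A_i$ at $x$ is
$\max_{b\in A_i}u_i(b,x)-u_i(a,x)$. Player $i$ is \emph{\eps-content} at
$x$, or satisfies her \eps-WSNE conditions, if every
$a\in\supp(x_i)$ has regret at most \eps. The profile is an
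\emph{\eps-WSNE} if every player is \eps-content.
\end{definition}

We use one published result on complexity.

\begin{theorem}[\cite{PureCircuit}]\label{thm:known}
For every constant $0<\eps<1/3$, finding an \eps-WSNE of a polymatrix
game is \PPAD-complete, and it remains hard when every player has two
actions.
\end{theorem}

\subsection{Losses}

The \emph{loss} of an action is $L_i(a,x)=1-u_i(a,x)\in[0,1]$. To split
it into nonnegative parts, put
\[
\begin{gathered}
  \ell_i(a)=1-\sum_{j\ne i}\max_b P^{ij}(a,b),\qquad
  \ell_{ij}(a,b)=\max_{b'}P^{ij}(a,b')-P^{ij}(a,b),\\
  w_{ij}(a)=\max_b\ell_{ij}(a,b),
\end{gathered}
\]
and extend $\ell_{ij}(a,\cdot)$ linearly to $\Prob(A_j)$. Then
\begin{equation}\label{eq:loss}
  L_i(a,x)=\ell_i(a)+\sum_{j\ne i}\ell_{ij}(a,x_j),
  \qquad 0\le\ell_{ij}(a,x_j)\le w_{ij}(a).
\end{equation}
For a fixed action $a$, the other players can maximize all the terms
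$P^{ij}(a,\cdot)$ at once, and they can also minimize them all at once.
Normalization therefore gives
\begin{equation}\label{eq:weights}
  \ell_i(a)\ge0,\qquad \ell_i(a)+\sum_{j\ne i}w_{ij}(a)\le1.
\end{equation}
Note that $\ell_{ij}$ vanishes unless $j\to i$.

\begin{lemma}\label{lem:content}
Let $c\in(0,1)$. Player $i$ is $(1-c)$-content at $x$ if either of the
following holds:
\begin{enumerate}
\item $L_i(a,x)\ge c$ for every $a\in A_i$;
\item $L_i(a,x)\le1-c$ for every $a\in\supp(x_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The regret of $a$ equals $L_i(a,x)-\min_bL_i(b,x)$, and all losses lie in
$[0,1]$.
\end{proof}

We write $\TV(z,z')=\sum_b\max\{z(b)-z'(b),0\}$ for the total variation
distance. The expectations under $z$ and $z'$ of a function with values
in $[0,w]$ differ by at most $w\cdot\TV(z,z')$. To \emph{round $z$ with
precision $N$}, round each probability down to a multiple of $1/N$ and
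give the leftover mass to one arbitrary action. This moves $z$ by at most
$m/N$ in total variation.

\section{A polynomial-time algorithm for bounded fan-out}
\label{sec:fanout}

This section proves Theorem~\ref{thm:main}. The bound on the fan-out is
used only in Section~\ref{sec:propagation}, and the lemmas before it hold
for all games.

\subsection{Information states}

The state of player $j$ is either $\bot$ or a distribution
$z_j\in\Prob(A_j)$. We call her \emph{open} in the first case and
\emph{committed} in the second. The state $z_j$ stands for the set
\[
  K(z_j)=\bigl\{x_j\in\Prob(A_j):
     x_j(b)\le\tfrac43 z_j(b)\text{ for all }b\in A_j\bigr\}.
\]
This set contains $z_j$, and it contains the conditioning of $z_j$ on any
event of probability at least $3/4$.

A state assignment $\sigma$ gives a state to each player. We denote its
open players by $U(\sigma)$. We write $\sigma\preceq\sigma'$ if every
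player committed in $\sigma$ has the same state in $\sigma'$. A profile
$x$ is \emph{consistent} with $\sigma$ if $x_j\in K(z_j)$ for every
committed player $j$.

\begin{lemma}\label{lem:width}
If $x_j,x_j'\in K(z_j)$, then
$\ell_{ij}(a,x_j)\le\ell_{ij}(a,x_j')+w_{ij}(a)/3$ for all $i\ne j$ and
$a\in A_i$.
\end{lemma}

\begin{proof}
Both $x_j$ and $x_j'$ are at most $\frac43z_j$ in every coordinate. Hence
\[
  \TV(x_j,x_j')\le\sum_b\bigl(\tfrac43z_j(b)-x_j'(b)\bigr)=\tfrac13.
\]
The claim follows because $\ell_{ij}(a,\cdot)$ takes values in
$[0,w_{ij}(a)]$.
\end{proof}

\subsection{Optimistic losses}

Fix $\sigma$, a player $i$, and a profile $y$. The \emph{optimistic loss}
of $a\in A_i$ is
\begin{equation}\label{eq:G}
  G_i^\sigma(a,y)=\ell_i(a)
  +\sum_{\substack{j\notin U(\sigma)\\ j\ne i}}
     \ \min_{x_j\in K(z_j)}\ell_{ij}(a,x_j)
  +\sum_{\substack{j\in U(\sigma)\\ j\ne i}}\ell_{ij}(a,y_j).
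\end{equation}
The minimum is taken separately for each action $a$, so that
$G_i^\sigma(a,y)$ is affine in $y$. It depends only on the strategies of
open players, and it lies in $[0,1]$ by~\eqref{eq:loss}
and~\eqref{eq:weights}. Comparing~\eqref{eq:G} with~\eqref{eq:loss} term
by term gives
\begin{equation}\label{eq:lower}
  L_i(a,x)\ge G_i^\sigma(a,x)
  \qquad\text{whenever $x$ is consistent with $\sigma$.}
\end{equation}

The \emph{value} of an open player $i$ is
\begin{equation}\label{eq:value}
  v_i^\sigma=\max_y\ \min_{a\in A_i}G_i^\sigma(a,y)
  =\min_{z\in\Prob(A_i)}\ \max_y\ \sum_{a\in A_i}z(a)\,G_i^\sigma(a,y),
\end{equation}
where $y$ ranges over profiles. The two expressions agree by the minimax
theorem, since the sum is affine in each of $z$ and $y$. They are a pair
of dual linear programs of polynomial size. A player will commit when her
value is small.

\begin{example}\label{ex:avoid}
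Let $A_i=A_j=\{1,\dots,m\}$, and let player $i$ earn $1$ if her action
differs from that of $j$, and $0$ otherwise. While $j$ is open, the value
of $i$ is $1/m$, and her optimal strategy is uniform. None of her actions
is safe: if $j$ ends up playing the pure action $b$, then $b$ has regret
$1$ for $i$. She must then remove $b$. For $m\ge4$ she can do so without
leaving the set $K(z_i)$ of the uniform distribution.
\end{example}

\subsection{The no-flip lemma}

The next lemma is the counterpart of the no-flip lemma of~\cite{KM26}. It
bounds the final loss of an action in terms of an optimistic loss defined
at any earlier time. The error does not depend on how many players commit
in between.

\begin{lemma}\label{lem:noflip}
Let $\sigma\preceq\sigma'$. Let $x$ and $y$ be profiles consistent with
$\sigma'$ such that $x_j=y_j$ for all $j\in U(\sigma')$. Then, for every
player $i$ and every $a\in A_i$,
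\[
  L_i(a,x)\le G_i^\sigma(a,y)+\tfrac13.
\]
\end{lemma}

\begin{proof}
Compare the terms of a player $j\ne i$ in~\eqref{eq:loss}
and~\eqref{eq:G}. If $j$ is open in $\sigma'$, then she is open in
$\sigma$ and the two terms are equal.

Otherwise $j$ has a state $z_j$ in $\sigma'$, and $x_j\in K(z_j)$. Her
term in $G_i^\sigma(a,y)$ is $\ell_{ij}(a,x_j')$ for some
$x_j'\in K(z_j)$. Indeed, $x_j'$ is a minimizer in~\eqref{eq:G} if she is
committed in $\sigma$, and $x_j'=y_j$ if she is open in $\sigma$. By
Lemma~\ref{lem:width}, her term in $L_i(a,x)$ is larger by at most
$w_{ij}(a)/3$. Summing over $j$ and using~\eqref{eq:weights} completes
the proof.
\end{proof}

We now describe how states are turned into strategies. Suppose that an
algorithm ends with the assignment $\sigma^\star$, and that each
committed player $i$ committed when the assignment was
$\sigma_i\preceq\sigma^\star$. Suppose also that strategies have been
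chosen for the open players. Let $\bar x$ be the profile in which the
open players use these strategies and each committed player $i$ uses
$z_i$.

Fix a threshold $\tau>0$. A committed player $i$ is \emph{good} if
\begin{equation}\label{eq:good}
  \sum_{a\in A_i}z_i(a)\,G_i^{\sigma_i}(a,\bar x)\le\frac\tau4.
\end{equation}
The \emph{decoded profile} $x$ is defined as follows. Each good player
$i$ plays $z_i$ conditioned on the set
\[
  S_i=\bigl\{a\in A_i:G_i^{\sigma_i}(a,\bar x)\le\tau\bigr\},
\]
and every other player $j$ plays $\bar x_j$. All the sets $S_i$ are
computed from $\bar x$, so they do not depend on one another.

\begin{lemma}\label{lem:decode}
The decoded profile $x$ is well defined and consistent with
$\sigma^\star$. Moreover, $L_i(a,x)\le\tau+\frac13$ for every good player
$i$ and every $a\in\supp(x_i)$.
\end{lemma}

\begin{proof}
If $i$ is good, then~\eqref{eq:good} and Markov's inequality give
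$z_i(S_i)\ge3/4$, so $x_i\in K(z_i)$. Any other committed player $j$
plays $z_j\in K(z_j)$. Thus $x$ and $\bar x$ are both consistent with
$\sigma^\star$, and they agree on $U(\sigma^\star)$. For a good player
$i$ and $a\in S_i$, Lemma~\ref{lem:noflip} applied to
$\sigma_i\preceq\sigma^\star$ yields
$L_i(a,x)\le G_i^{\sigma_i}(a,\bar x)+\frac13\le\tau+\frac13$.
\end{proof}

\subsection{The propagation algorithm}\label{sec:propagation}

Let the fan-out be at most $\Delta$, and set
\begin{equation}\label{eq:params}
  c=\frac1{6\Delta+2},\qquad
  \tau=\frac23-c,\qquad
  N=12m(6\Delta+2).
\end{equation}
Since $\frac23=(4\Delta+\frac43)c$, we have $\tau=(4\Delta+\frac13)c$.
Also $m/N=c/12$. Hence
\begin{equation}\label{eq:identity}
  \frac\tau4=\Delta c+\frac mN,\qquad \tau+\frac13=1-c.
\end{equation}

\begin{algorithm}[ht]
\caption{The algorithm for fan-out at most $\Delta$.}\label{alg:main}
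\begin{algorithmic}[1]
\State $\sigma(i)\gets\bot$ for every player $i$
\While{some open player $i$ has $v_i^\sigma<\Delta c$}
  \State $z_i\gets$ a minimizer $z$ in~\eqref{eq:value}, rounded with
         precision $N$
  \State $\sigma_i\gets\sigma$; \ $\sigma(i)\gets z_i$
\EndWhile
\State $\sigma^\star\gets\sigma$
\For{each open player $i$}
  \State $y^i\gets$ a profile attaining the maximum that defines
         $v_i^{\sigma^\star}$
\EndFor
\For{each open player $j$}
  \State $R_j\gets\{i\in U(\sigma^\star):j\to i\}$
  \State $\bar x_j\gets$ the average of $y^i_j$ over $i\in R_j$, or any
         pure action if $R_j=\varnothing$
\EndFor
\State \Return the decoded profile, with threshold $\tau$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x$ be the output of Algorithm~\ref{alg:main}. We show that every
player is $(1-c)$-content.

\smallskip
\noindent\emph{Committed players.}
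When $i$ committed, her value was below $\Delta c$. By~\eqref{eq:value},
her strategy before rounding has expected optimistic loss below
$\Delta c$ against every profile, and in particular against $\bar x$.
Optimistic losses lie in $[0,1]$, so rounding adds at most $m/N$.
By~\eqref{eq:identity}, player $i$ is good. Lemma~\ref{lem:decode} now
bounds the loss of each action in her support by $\tau+\frac13=1-c$, and
the second part of Lemma~\ref{lem:content} applies.

\smallskip
\noindent\emph{Open players.}
Let $i\in U(\sigma^\star)$. The loop has ended, so
$G_i^{\sigma^\star}(a,y^i)\ge\Delta c$ for every $a\in A_i$. Consider an
open player $j\ne i$. If $j\to i$, then $i\in R_j$ and $|R_j|\le\Delta$,
so $x_j\ge y^i_j/\Delta$ in every coordinate. As $\ell_{ij}$ is
nonnegative, this gives
\[
  \ell_{ij}(a,x_j)\ge\frac1\Delta\,\ell_{ij}(a,y^i_j).
\]
If $j\to i$ does not hold, then both sides are zero. The remaining terms
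of~\eqref{eq:G} are nonnegative and do not depend on the profile.
Together with~\eqref{eq:lower}, we obtain
\[
  L_i(a,x)\ge G_i^{\sigma^\star}(a,x)
  \ge\frac1\Delta\,G_i^{\sigma^\star}(a,y^i)\ge c
  \qquad\text{for every }a\in A_i.
\]
The first part of Lemma~\ref{lem:content} applies.

\smallskip
\noindent\emph{The running time.}
Each iteration commits one more player, so the algorithm solves $O(n^2)$
linear programs. Each minimum in~\eqref{eq:G} is found by filling the
capacities $\frac43z_j(b)$ in increasing order of $\ell_{ij}(a,b)$. All
entries of all states are multiples of $1/N$. Therefore the coefficients
of every linear program have polynomial length, regardless of the number
of earlier commitments. The decoding is a single pass of rational
arithmetic.
\end{proof}

\section{Allowing violated players}\label{sec:weak}

We now prove Theorem~\ref{thm:weak}. The states and the decoding are
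those of Section~\ref{sec:fanout}, with the parameters
\[
  c=\frac{\delta^2}{512},\qquad \tau=\frac35,\qquad N=40m.
\]
The open players will no longer divide their probability among their
neighbors. They use one common profile, chosen by a linear program.

\subsection{Committing in batches}

For a state assignment $\sigma$ with $U=U(\sigma)$, define
\begin{equation}\label{eq:Phi}
  \Phi(\sigma)=\min_y\ \sum_{i\in U}
    \max\Bigl\{0,\ 2c-\min_{a\in A_i}G_i^\sigma(a,y)\Bigr\}.
\end{equation}
If $\Phi(\sigma)$ is small, then a single profile makes all actions
imperfect for most open players. The next lemma handles the opposite
case.

\begin{lemma}\label{lem:batch}
Suppose that $\Phi(\sigma)>\delta cn/2$. Then one can compute in
polynomial time a nonempty set $B\subseteq U$ and strategies
$(z_i)_{i\in B}$, with entries that are multiples of $1/N$, such that the
following holds. For every profile $y$, all but at most $\delta|B|/2$
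players $i\in B$ satisfy
\[
  \sum_{a\in A_i}z_i(a)\,G_i^\sigma(a,y)\le\frac\tau4.
\]
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the polytope of nonnegative vectors
$(\alpha_{ia})_{i\in U,\,a\in A_i}$ such that
$\alpha_i:=\sum_a\alpha_{ia}\le1$ for each $i$. The objective
in~\eqref{eq:Phi} equals
\[
  \max_{\alpha\in\mathcal A}\ \sum_{i\in U}\sum_{a\in A_i}
  \alpha_{ia}\bigl(2c-G_i^\sigma(a,y)\bigr).
\]
By the minimax theorem and linear programming, we can find
$\alpha\in\mathcal A$ for which this double sum exceeds $\delta cn/2$ for
every $y$. Put $W=\sum_{i\in U}\alpha_i$. Since optimistic losses are
nonnegative, it follows that
\begin{equation}\label{eq:dual}
  W>\frac{\delta n}4,\qquad
  \sum_{i\in U}\sum_{a\in A_i}\alpha_{ia}\,G_i^\sigma(a,y)\le2cW
  \quad\text{for every }y.
\end{equation}

Let $B=\{i\in U:\alpha_i\ge\delta/8\}$. The players outside $B$
contribute at most $\delta n/8<W/2$ to $W$. Hence
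$|B|\ge\sum_{i\in B}\alpha_i>W/2$, and $B$ is nonempty. For $i\in B$, set
$\tilde z_i(a)=\alpha_{ia}/\alpha_i$. By~\eqref{eq:dual}, every profile
$y$ satisfies
\[
  \sum_{i\in B}\sum_{a\in A_i}\tilde z_i(a)\,G_i^\sigma(a,y)
  \le\frac8\delta\cdot2cW
  \le\frac{32c}{\delta}\,|B|
  =\frac{\delta}{16}\,|B|.
\]
Thus the inner sum exceeds $1/8$ for at most $\delta|B|/2$ players. Let
$z_i$ be $\tilde z_i$ rounded with precision $N$. For each of the other
players, the inner sum after rounding is at most
$\frac18+\frac1{40}=\frac3{20}=\frac\tau4$.
\end{proof}

\subsection{The algorithm}

Start with every player open. While $\Phi(\sigma)>\delta cn/2$, compute a
batch $B$ as in Lemma~\ref{lem:batch}, record $\sigma_i=\sigma$ for all
$i\in B$, and commit these players to their strategies $z_i$. Let
$\sigma^\star$ be the final assignment, and let $y^\star$ attain the
minimum that defines $\Phi(\sigma^\star)$. Give each open player $j$ the
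strategy $y^\star_j$, and return the decoded profile $x$.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
There are at most $n$ batches, and the states have bounded denominators.
The running time is therefore polynomial, as in
Section~\ref{sec:propagation}.

Apply Lemma~\ref{lem:batch} to each batch with $y=\bar x$. The batches
are disjoint, so at most $\delta n/2$ committed players fail to be good.
By Lemma~\ref{lem:decode}, a good player uses only actions of loss at
most $\frac35+\frac13=\frac{14}{15}\le1-c$. She is $(1-c)$-content by
Lemma~\ref{lem:content}.

An open player $i$ with $\min_aG_i^{\sigma^\star}(a,y^\star)<c$
contributes more than $c$ to $\Phi(\sigma^\star)\le\delta cn/2$. There
are at most $\delta n/2$ such players. For every other open player $i$
and every $a\in A_i$, inequality~\eqref{eq:lower} gives
\[
  L_i(a,x)\ge G_i^{\sigma^\star}(a,x)=G_i^{\sigma^\star}(a,y^\star)\ge c,
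\]
so she is also $(1-c)$-content. In total, at most $\delta n$ players are
not.
\end{proof}

\section{An algorithm for few actions}\label{sec:actions}

For Theorem~\ref{thm:actions}, put
\[
  c=\frac2{2m+1},\qquad \eps=1-c=\frac{2m-1}{2m+1},
\]
and observe that $2mc-1=\eps$.

The state of player $i$ is now a nonempty set $S_i\subseteq A_i$, which
is refined by passing to a subset. It is decoded as the uniform
distribution on $S_i$. Initially $S_i=A_i$. As long as some player $i$ is
not \eps-content at the decoded profile $x$, the algorithm removes from
$S_i$ every action whose regret at $x$ exceeds \eps. We must show that
this never empties $S_i$.

\begin{lemma}\label{lem:factor}
Let $x$ and $x'$ be decoded profiles, where the states of $x'$ refine
those of $x$. Then, for all $i$ and $a\in A_i$,
\[
  L_i(a,x')\le m\,L_i(a,x)
  \qquad\text{and}\qquad
  u_i(a,x')\le m\,u_i(a,x).
\]
\end{lemma}

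\begin{proof}
An action in the support of $x_j'$ has probability at least $1/m$ under
$x_j$. Hence $x_j'\le m\,x_j$ in every coordinate. The first inequality
follows from~\eqref{eq:loss}, whose coefficients are nonnegative. For the
second, write
\[
  u_i(a,x)=\Bigl(1-\ell_i(a)-\sum_{j\ne i}w_{ij}(a)\Bigr)
  +\sum_{j\ne i}\sum_{b\in A_j}
     \bigl(w_{ij}(a)-\ell_{ij}(a,b)\bigr)x_j(b).
\]
These coefficients are nonnegative too, by~\eqref{eq:loss}
and~\eqref{eq:weights}.
\end{proof}

\begin{lemma}\label{lem:anchor}
After each update of player $i$, the following hold at every decoded
profile $x'$ whose states refine the current ones:
\begin{enumerate}
\item every action $b\notin S_i$ has $u_i(b,x')<mc$;
\item some action $a^*\in S_i$, which does not depend on $x'$, has
$L_i(a^*,x')<mc$.
\end{enumerate}
In particular, $S_i$ is never empty.
\end{lemma}

\begin{proof}
We use induction on the updates of $i$. Consider one that is made at the
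profile $x$, and let $b$ be a best response of $i$ at $x$. Every action
removed in this update has regret above $1-c$, and there is at least one
such action. Consequently each removed action has payoff below $c$ at
$x$, and $L_i(b,x)<c$. By Lemma~\ref{lem:factor}, the first property
extends to the newly removed actions.

If $b\in S_i$, then $b$ is not removed, and Lemma~\ref{lem:factor} gives
the second property with $a^*=b$. This case covers the first update.

If $b\notin S_i$, then $i$ has been updated before, and both properties
hold at $x$. The regret of the current $a^*$ is therefore
\[
  u_i(b,x)-u_i(a^*,x)=u_i(b,x)+L_i(a^*,x)-1<2mc-1=\eps.
\]
So $a^*$ is not removed, and the second property persists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:actions}]
By Lemma~\ref{lem:anchor}, the decoded profile is always defined. Each
update removes at least one action, so the algorithm stops after at most
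$nm$ updates. It stops only when every player is \eps-content.
\end{proof}

\section{A tight threshold for ordered concave games}\label{sec:ordered}

\begin{definition}[Ordered concave game]\label{def:ordered}
A polymatrix game with action sets $A_i=\{1,\dots,m_i\}$ is
\emph{ordered concave} if the following conditions hold.
\begin{enumerate}
\item For each player $i$ and each pure profile $s$, the function
$a\mapsto u_i(a,s)$ is concave.
\item Each ordered pair $(i,j)$ with $i\ne j$ is either \emph{positive}
or \emph{negative}. The increment $P^{ij}(a+1,b)-P^{ij}(a,b)$ is
nondecreasing in $b$ for every $a<m_i$ if the pair is positive, and
nonincreasing in $b$ for every $a<m_i$ if it is negative.
\end{enumerate}
\end{definition}

By averaging, $u_i(\cdot,x)$ is concave at every mixed profile $x$ as
well. We use concavity only through the inequality
\begin{equation}\label{eq:quasi}
  u_i(a',x)\ge\min\{u_i(a,x),u_i(b,x)\}
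  \qquad\text{for }a\le a'\le b.
\end{equation}
Both conditions of Definition~\ref{def:ordered} are automatic when every
player has two actions.

\subsection{Information states and update rules}

The state of player $j$ is an interval $[l_j,h_j]$ of actions, which is
refined by passing to a subinterval. Initially it is all of $A_j$. It is
decoded as the strategy $x_j$ that plays $l_j$ and $h_j$ with probability
$1/2$ each, or plays $l_j$ surely if the two coincide.

For each player $i$, define two pure profiles $p^i$ and $q^i$ of the
other players by
\[
  (p^i_j,q^i_j)=
  \begin{cases}
    (l_j,h_j),&\text{if $(i,j)$ is positive},\\
    (h_j,l_j),&\text{if $(i,j)$ is negative}.
  \end{cases}
\]
For actions $a<b$ of player $i$, write $D_{ab}(y)=u_i(b,y)-u_i(a,y)$.
Payoffs are additive over the other players, so the second condition of
Definition~\ref{def:ordered} gives
\begin{equation}\label{eq:sandwich}
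  D_{ab}(x)=\tfrac12\bigl(D_{ab}(p^i)+D_{ab}(q^i)\bigr),
  \qquad
  D_{ab}(p^i)\le D_{ab}(x)\le D_{ab}(q^i).
\end{equation}
For the same reason, refining a state can only increase $D_{ab}(p^i)$ and
can only decrease $D_{ab}(q^i)$.

The algorithm applies the following rules, in any order, until neither
applies.
\begin{itemize}
\item If some $b>l_i$ has $u_i(b,x)-u_i(l_i,x)>1/3$, increase $l_i$ by
one.
\item If some $a<h_i$ has $u_i(a,x)-u_i(h_i,x)>1/3$, decrease $h_i$ by
one.
\end{itemize}

\subsection{Correctness}

\begin{lemma}\label{lem:interval}
At all times, every player $i$ has $l_i\le h_i$, and
\begin{align}
  u_i(a,p^i)-u_i(l_i,p^i)&\le\tfrac13\qquad\text{for all }a<l_i,
     \label{eq:inv-low}\\
  u_i(b,q^i)-u_i(h_i,q^i)&\le\tfrac13\qquad\text{for all }b>h_i.
     \label{eq:inv-high}
\end{align}
\end{lemma}

\begin{proof}
Initially there is nothing to prove. When another player's interval
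shrinks, the left-hand sides of~\eqref{eq:inv-low}
and~\eqref{eq:inv-high} do not increase. It remains to consider an update
of player $i$ herself, which changes neither $p^i$ nor $q^i$. The two
rules are exchanged by reversing the order on $A_i$, so we treat the
first. Let $l=l_i$, and let $b>l$ satisfy $D_{lb}(x)>1/3$.

If $l=h_i$, then~\eqref{eq:sandwich} and~\eqref{eq:inv-high} give
$D_{lb}(x)\le D_{lb}(q^i)\le1/3$, which is a contradiction. Hence
$l+1\le h_i$.

Now let $a\le l$. Since $u_i(l,x)<u_i(b,x)$, inequality~\eqref{eq:quasi}
forces $u_i(a,x)\le u_i(l,x)$, and so $D_{ab}(x)>1/3$. Normalization
gives $D_{ab}(q^i)\le1$. By~\eqref{eq:sandwich},
\[
  D_{ab}(p^i)=2D_{ab}(x)-D_{ab}(q^i)>-\tfrac13.
\]
Applying~\eqref{eq:quasi} at $p^i$ to the actions $a<l+1\le b$, we
conclude that
\[
  u_i(l+1,p^i)\ge\min\{u_i(a,p^i),u_i(b,p^i)\}\ge u_i(a,p^i)-\tfrac13.
\]
This is~\eqref{eq:inv-low} for the new endpoint.
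Inequality~\eqref{eq:inv-high} is unaffected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
Every two-action game is ordered concave, so the claim for $\eps<1/3$
follows from Theorem~\ref{thm:known}.

By Lemma~\ref{lem:interval}, the intervals remain nonempty. The algorithm
therefore stops after at most $\sum_i(m_i-1)$ updates. Consider the final
profile $x$ and a player $i$. No action $b>l_i$ beats $l_i$ by more than
$1/3$, because the first rule does not apply. For $a<l_i$,
inequalities~\eqref{eq:sandwich} and~\eqref{eq:inv-low} give
\[
  u_i(a,x)-u_i(l_i,x)\le u_i(a,p^i)-u_i(l_i,p^i)\le\tfrac13.
\]
Thus $l_i$ has regret at most $1/3$, and by symmetry so does $h_i$. The
profile is a $1/3$-WSNE, and hence an \eps-WSNE for every $\eps\ge1/3$.
\end{proof}

\section{Conclusions}

The trivial bound of $1$ for well-supported equilibria of polymatrix
games can be beaten by a constant whenever the fan-out or the number of
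actions is bounded. In arbitrary games it can be beaten for all but any
fixed fraction of the players. For ordered concave games, the two-action
threshold of $1/3$ is the exact threshold with no bound on the number of
actions.

Two questions remain. The first is whether a single constant $\eps<1$
works for all players of all polymatrix games. Our method stops at
$1-\Theta(1/\Delta)$ for a concrete reason. Take a player $j$ with
$\Delta$ actions, and for each action $b$ of $j$ take a neighbor whose
two actions pay $x_j(b)$ and $1-x_j(b)$. While $j$ is open, each of these
neighbors has value $1/2$, so none of them commits. Yet every strategy of
$j$ leaves one of them with an action of loss at most $1/\Delta$. The
second question is whether hardness extends beyond $1/3$ for some number
of actions. For three actions, the threshold is now known to lie between
$1/3$ and $5/7$.

\end{document}
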